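\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[body={15.5cm,21cm}, top=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent \textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{The Faber--Krahn inequality for Pucci's minimal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the principal Dirichlet eigenvalue of Pucci's minimal operator with
ellipticity ratio $K$, among all bounded domains of $\mathbb{R}^n$ with a given volume.
We prove that the ball is a minimizer when $K\leq K_n$, where $K_n\geq n/(n-1)$ is
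explicit and $K_2=4.389\ldots$. Moreover, we determine the optimal Faber--Krahn constant
for every $K$, up to a factor depending only on $n$. Its order is attained by thin
spherical shells and not by balls. Thus the Faber--Krahn inequality fails when $K$ is
large. It also fails for each fixed $K>1$ when $n$ is large.
\end{abstract}

\textbf{MSC-classification}: 35P15, 35P30, 35J60, 49Q10

\section{Introduction}

Pucci \cite{Pu} considered the largest and the smallest first Dirichlet eigenvalue among
all operators $\tr(A(x)D^2)$ with prescribed ellipticity. Such extremal values are
eigenvalues of fully nonlinear operators, and their theory is now well developed (see
\cite{Ar,BEQ,Li,QS}). In terms of stochastic control, they are the fastest and the slowest
exponential rate at which a martingale with uncertain covariance leaves a domain. The
fastest rate is the eigenvalue of the minimal operator $\mathcal{M}^-$ with a positive
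eigenfunction. It is also the eigenvalue of the maximal operator $\mathcal{M}^+$ with a
negative eigenfunction.

By the Faber--Krahn inequality, the ball has the least first eigenvalue of the Laplacian
among domains of a given volume. Birindelli and Demengel \cite{BD} and Birindelli and Leoni
\cite{BL} asked whether this remains true for the principal eigenvalues of Pucci's
operators. The classical proof does not apply, since there is no Rayleigh quotient. For the
positive eigenfunction of $\mathcal{M}^+$, the minimization was carried out within special
families of domains in dimensions two and three in \cite{BL,MV}. For $\mathcal{M}^-$, Crasta
and Fragal\`a \cite{CF1} proved a Brunn--Minkowski inequality. Lower bounds of the form
$c|\Omega|^{-2/n}$, without the optimal constant, are due to Berestycki, Nirenberg and
Varadhan \cite{BNV} (see also \cite{Ca}). The closest sharp result that we know is the
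recent Faber--Krahn inequality of Crasta and Fragal\`a \cite{CF2} for the normalized
$p$-Laplacian with $p\geq2$. That operator is not variational either, but it is linear in
the second derivatives.

In this paper we answer the question for $\mathcal{M}^-$. The answer depends on the
ellipticity ratio $K$. First, we prove the sharp Faber--Krahn inequality, in every dimension
and for all bounded domains, when $K$ does not exceed an explicit number $K_n$
(Theorem \ref{thm:FK}). Here $K_2=4.389\ldots$ and $K_3=2.083\ldots$. The proof uses
Talenti's level set method \cite{Ta}. The nonlinear part of the operator controls the
positive part of the mean curvature of the level sets, and we bound its integral by the
Minkowski inequality of Agostiniani, Fogagnolo and Mazzieri \cite{AFM}, which needs no
convexity. Curvature integrals of level sets were used earlier for Hessian equations in
\cite{Ts,Tr}. Next, we show that the optimal constant has order $K^{1-1/n}$ for all $K$,
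when the upper ellipticity constant is $1$ (Theorem \ref{thm:order}). The constant of the
ball has order $K$, so the ball is not optimal for large $K$. The lower bound is obtained by
the Alexandrov--Bakelman--Pucci method, applied to the logarithm of the eigenfunction as in
\cite{Ca}, together with a sliding argument of the kind used in \cite{Sa}. Finally, we prove
that no range $K\leq K_0$ with $K_0>1$ can work in all dimensions (Theorem \ref{thm:dim}).

Section 2 collects the notation and the known results that we need. The optimality of balls
is proved in section 3. Section 4 is devoted to spherical shells and to the order of the
optimal constant.

\section{Preliminaries}

In this section we recall the principal eigenvalue and the Minkowski inequality. We refer to
\cite{CC} for viscosity solutions and their regularity.

Throughout, $n\geq2$ and $N=n-1$. We denote by $\omega$ the volume of the unit ball of
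$\mathbb{R}^n$ and by $\sigma=n\omega$ the area of the unit sphere. The perimeter of a set
$E$ is denoted by $P(E)$. A domain is a nonempty connected open set. A symmetric matrix is
written as $X=X^+-X^-$, where $X^{\pm}\geq0$ and $X^+X^-=0$.

\begin{definition}
For $K\geq1$, Pucci's minimal operator is
\[
F(X):=\inf_{K^{-1}I\leq A\leq I}\tr(AX)=K^{-1}\tr X^+-\tr X^-.
\]
Its principal eigenvalue in a bounded domain $\Omega$ is
\[
\lambda(\Omega):=\sup\{\mu:\ F(D^2\varphi)+\mu\varphi\leq0 \text{ in the viscosity sense
for some positive }\varphi\in C(\Omega)\}.
\]
The Faber--Krahn constant is $\Lambda_n(K):=\inf\lambda(\Omega)|\Omega|^{2/n}$, where the
infimum is taken over all bounded domains of $\mathbb{R}^n$.
\end{definition}

The minimal operator with ellipticity constants $\alpha\leq\beta$ is $\beta F$ with
$K=\beta/\alpha$, so the normalization loses no generality. The product
$\lambda(\Omega)|\Omega|^{2/n}$ is invariant under dilations. Note that
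\begin{equation}\label{eq:F}
F(X)\leq\tr X,\qquad KF(X)=\tr X-(K-1)\tr X^-.
\end{equation}

\begin{theorem}[\cite{Ar,BEQ,QS}]\label{thm:eig}
Let $\Omega$ be a bounded domain with smooth boundary. Then $0<\lambda(\Omega)<\infty$, and:
\begin{description}
\item[(i)] there exists $u\in C(\overline\Omega)$, positive in $\Omega$ and zero on
$\partial\Omega$, such that $F(D^2u)+\lambda(\Omega)u=0$ in $\Omega$;
\item[(ii)] if $\mu<\lambda(\Omega)$ and $u\in C(\overline\Omega)$ satisfies
$F(D^2u)+\mu u\geq0$ in $\Omega$ and $u\leq0$ on $\partial\Omega$, then $u\leq0$.
\end{description}
\end{theorem}

Since $F$ is concave, the function in (i) belongs to $C^2(\Omega)$ by the Evans--Krylov and
Schauder estimates \cite{CC}. Concavity also allows us to work with smooth subsolutions in
the whole space.

\begin{definition}
For $\mu>0$, let $\mathcal{S}(\mu)$ be the set of all nonnegative
$u\in C_c^\infty(\mathbb{R}^n)$, $u\not\equiv0$, such that $F(D^2u)+\mu u\geq0$ in
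$\mathbb{R}^n$.
\end{definition}

\begin{lemma}\label{lem:approx}
\begin{description}
\item[(i)] Let $\Omega$ and $u$ be as in Theorem \ref{thm:eig} (i), and extend $u$ by zero.
There exist $\mu_j\to\lambda(\Omega)$ and $u_j\in\mathcal{S}(\mu_j)$, supported in a fixed
ball, such that $|\{u_j>0\}|\leq|\Omega|$ and $u_j\to u$ uniformly.
\item[(ii)] The value of $\Lambda_n(K)$ does not change if the infimum is restricted to
domains with smooth boundary.
\end{description}
\end{lemma}
\begin{proof}
(i) Write $\lambda=\lambda(\Omega)$ and fix a constant matrix $A$ with $K^{-1}I\leq A\leq I$.
Let $\eta$ be a smooth convex function which vanishes near $0$ and satisfies
$0\leq\eta'\leq1$. Then $\eta(u)\in C_c^2(\Omega)$, and in $\Omega$
\[
\tr(AD^2\eta(u))\geq\eta'(u)\tr(AD^2u)\geq-\lambda u.
\]
Letting $\eta(t)\to t^+$ uniformly, we get $\tr(AD^2u)+\lambda u\geq0$ in $\mathbb{R}^n$ in
the sense of distributions. The mollification $u^\varepsilon$ satisfies this inequality
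pointwise for every $A$, so $u^\varepsilon\in\mathcal{S}(\lambda)$. It vanishes outside the
$\varepsilon$-neighbourhood $\Omega_\varepsilon$ of $\Omega$. Set
$a_\varepsilon=(|\Omega_\varepsilon|/|\Omega|)^{1/n}$, which tends to $1$. The functions
$u^\varepsilon(a_\varepsilon\,\cdot)\in\mathcal{S}(a_\varepsilon^2\lambda)$ have the required
properties.

(ii) Exhaust a bounded domain $\Omega$ by an increasing sequence of smooth domains
$\Omega_j$. The numbers $\lambda(\Omega_j)$ decrease to some $\mu$. Normalize the
eigenfunctions to be $1$ at a fixed point. By the Harnack inequality and the H\"older
estimate, a subsequence converges locally uniformly to a positive solution of
$F(D^2\varphi)+\mu\varphi=0$ in $\Omega$. Hence
$\lambda(\Omega)|\Omega|^{2/n}\geq\lim_j\lambda(\Omega_j)|\Omega_j|^{2/n}$.
\end{proof}

For a bounded open set $E$ with smooth boundary, let $H$ be the sum of the principal
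curvatures of $\partial E$, so that $H=N/r$ for a ball of radius $r$. For $1<p<n$, let
$\mathrm{C}_p(E)$ be the $p$-capacity of $\overline E$, normalized by
$\mathrm{C}_p(B_r)=r^{n-p}$. The next theorem consists of the two effective monotonicity
inequalities of \cite{AFM}.

\begin{theorem}[\cite{AFM}]\label{thm:AFM}
Let $n\geq3$, $1<p<n$, and let $E$ be a bounded domain with smooth connected boundary. Let
$\xi$ be the $p$-harmonic function in $\mathbb{R}^n\setminus\overline E$ which equals $1$ on
$\partial E$ and tends to $0$ at infinity. Set $G=\frac{p-1}{n-p}|\nabla\xi|$. Then
\[
\int_{\partial E}G^{p-1}\Big(\frac HN-G\Big)\,dS\geq0,\qquad
\int_{\partial E}G^p\,dS\geq\sigma\,\mathrm{C}_p(E)^{\frac{n-p-1}{n-p}}.
\]
\end{theorem}

The volumetric Minkowski inequality is stated in \cite{AFM} with $|H|$. We need it with
$H^+=\max\{H,0\}$. The same argument gives this form, and we include it for completeness.

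\begin{lemma}\label{lem:mink}
Let $E$ be a nonempty bounded open set with smooth boundary and $|E|=\omega r^n$. Then
\[
\int_{\partial E}H^+\,dS\geq N\sigma r^{n-2}.
\]
\end{lemma}
\begin{proof}
The right-hand side is increasing and subadditive as a function of the volume. We may
therefore treat each component separately, and replace it by the region enclosed by its
outer boundary. Thus we assume that $E$ and $\partial E$ are connected. If $n=2$, then
$\int_{\partial E}H\,dS=2\pi$ and we are done. Let $n\geq3$ and $1<p<2$. The first
inequality of Theorem \ref{thm:AFM} and H\"older's inequality give
$\int_{\partial E}G^p\,dS\leq\int_{\partial E}(H^+/N)^p\,dS$. The second one and the
isocapacitary inequality $\mathrm{C}_p(E)\geq r^{n-p}$ (see \cite{Ma}) then give
\[
\int_{\partial E}(H^+/N)^p\,dS\geq\sigma r^{n-p-1}.
\]
It remains to let $p\downarrow1$.
\end{proof}

\section{Optimality of balls}

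In this section we prove the sharp inequality. Let $\psi$ be the smooth solution of
\[
\psi''+\frac Nr\psi'+\psi=0,\qquad\psi(0)=1,\quad\psi'(0)=0.
\]
We have $\psi''(0)=-1/n$. As long as $\psi''<0$, we have $\psi'<0$, and hence $\psi>0$ by the
equation. A decreasing concave function cannot stay positive, so $\psi''$ has a first
positive zero $r_n$, and $\psi>0$ on $[0,r_n]$. Define
\[
K_n:=1+\frac{r_n^2}{(n-1)^2}.
\]
Our assumption on the ellipticity ratio is the following:
\begin{description}
\item[(H)] $1\leq K\leq K_n$.
\end{description}

We first describe the radial solutions, for an arbitrary $K\geq1$. Put
$f(s)=\min\{s,s/K\}$ and $g(s)=\min\{s,Ks\}$. For a nonincreasing radial function, the
equation $F(D^2\varphi)+\varphi=0$ reads
\begin{equation}\label{eq:rad}
f(\varphi'')+\frac Nr\varphi'+\varphi=0.
\end{equation}
For $c\geq0$, let $\varphi_c\in C^2([c,\infty))$ be the solution of \eqref{eq:rad} with
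$\varphi_c(c)=1$ and $\varphi_c'(c)=0$. For $c>0$ it exists because $f^{-1}$ is Lipschitz.
For $c=0$ we take $\varphi_0=\psi$ on $[0,r_n]$ and continue from $r_n$. Let $R_c$ be the
first zero of $\varphi_c$, and write $R=R_0>r_n$. On $(c,R_c)$ the function
$\rho_c=-\varphi_c'/\varphi_c$ solves
\begin{equation}\label{eq:ric}
\rho'=\rho^2+g\Big(1-\frac{N\rho}{r}\Big),
\end{equation}
and $\varphi_c''$ has the sign of $z=\rho_c-r/N$. By \eqref{eq:ric},
\begin{equation}\label{eq:z}
z'=\Big(\rho_c+\frac rN-\frac{kN}{r}\Big)z+\frac{r^2-N}{N^2},
\end{equation}
where $k=K$ if $z>0$ and $k=1$ if $z\leq0$.

\begin{lemma}\label{lem:rad}
For each $K\geq1$ and $c\geq0$ we have:
\begin{description}
\item[(i)] $\rho_c>0$ on $(c,R_c)$, and $R_c\leq\max\{c,N\sqrt K\}+\pi$;
\item[(ii)] $R\geq\frac12N\sqrt K$, and $\lambda(B_R)=1$;
\item[(iii)] if $b\in[c,R_c)$, $b\geq\sqrt N$ and $\rho_c(b)\geq b/N$, then $\rho_c(r)>r/N$
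on $(b,R_c)$;
\item[(iv)] $r_n\geq\sqrt N$, and $\rho_0(r)>r/N$ on $(r_n,R)$.
\end{description}
\end{lemma}
\begin{proof}
(i) We know that $\rho_0>0$ on $(0,r_n]$, and $\rho_c'=1$ at every positive zero of $\rho_c$.
This gives the first claim. For $r\geq N\sqrt K$,
\[
\rho_c'\geq\min\{\rho_c^2+1-\rho_c,\ \rho_c^2+K-\sqrt K\rho_c\}\geq\tfrac12(1+\rho_c^2).
\]
Thus $(\arctan\rho_c)'\geq1/2$, which cannot hold on an interval longer than $\pi$.

(ii) By uniqueness for \eqref{eq:rad}, $\varphi_c'(R_c)\neq0$, so $\rho_c\to\infty$ at $R_c$.
If $\rho_0(r)=\sqrt K$ and $r<\frac12N\sqrt K$, then $\rho_0'(r)<K+g(-1)=0$. Hence $\rho_0$
does not reach $\sqrt K$ before $\frac12N\sqrt K$. The function $\varphi_0(|x|)$ is a positive
solution of $F(D^2\varphi)+\varphi=0$ in $B_R$ which vanishes on the boundary. So
$\lambda(B_R)\geq1$ by definition, and $\lambda(B_R)\leq1$ by Theorem \ref{thm:eig} (ii).

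(iii) Equation \eqref{eq:z} is a linear equation for $z$ with a locally bounded coefficient,
and its source term is positive for $r>b$.

(iv) For $c=0$ we have $z<0$ on $(0,r_n)$ and $z(r_n)=0$. Hence $z'(r_n)\geq0$, that is,
$r_n^2\geq N$. Now apply (iii) with $b=r_n$.
\end{proof}

The weight in the next lemma is an eigenfunction of the adjoint of the linearized operator in
the ball, up to a piecewise constant factor. This lemma is the only place where (H) is used.
Set $\gamma=(K-1)N$ and, for $0\leq s\leq R$,
\[
a(s)=\max\{1,s/r_n\}^{\gamma},\qquad w(s)=a(s)\varphi_0(s),\qquad
k(s)=\begin{cases}1,&s\leq r_n,\\ K,&s>r_n.\end{cases}
\]

\begin{lemma}\label{lem:w}
Assume \emph{(H)}. Then, on $(0,R)\setminus\{r_n\}$,
\[
w'<0\qquad\text{and}\qquad(s^Na\varphi_0')'=-ks^Nw.
\]
\end{lemma}
\begin{proof}
On $(0,r_n)$ we have $w=\psi$, and both claims are clear. On $(r_n,R)$ we have
$\varphi_0''>0$ by Lemma \ref{lem:rad} (iv). So
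$\varphi_0''+KN\varphi_0'/s=-K\varphi_0$, which is the second claim because $N+\gamma=KN$.
By the same lemma,
\[
\frac{sw'}{w}=\gamma-s\rho_0(s)<(K-1)N-\frac{r_n^2}{N}=(K-K_n)N\leq0.
\]
This proves the first claim.
\end{proof}

Now let $u\not\equiv0$ be a nonnegative continuous function with compact support, and let
$M=\max u$. For $0<t<M$, define $r(t)$ and $\delta(t)$ by
\[
|\{u>t\}|=\omega\,r(t)^n,\qquad
1+\delta(t)=\Big(\frac{P(\{u>t\})}{\sigma\,r(t)^N}\Big)^2.
\]
The function $r$ is strictly decreasing. By the isoperimetric inequality $\delta(t)\geq0$,
with equality only if $\{u>t\}$ is a ball up to a null set. Let $v(|x|)$ be the symmetric
decreasing rearrangement of $u$. If $u$ is Lipschitz, then so is $v$. Since
$v^{-1}(t)=\{r(t)\}$ for all but countably many $t$, in that case
\begin{equation}\label{eq:cv}
\int_0^\infty\Phi(s,v(s))\,|v'(s)|\,ds=\int_0^M\Phi(r(t),t)\,dt
\end{equation}
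for every Borel function $\Phi\geq0$.

\begin{lemma}\label{lem:flux}
Let $u\in\mathcal{S}(\mu)$ and $|\{u>0\}|\leq|B_R|$. For $0\leq s\leq R$, set
\[
J(s)=-\frac1\sigma\int_{\{u>v(s)\}}\Delta u\,dx.
\]
Then $J$ is Lipschitz and nonnegative, $J(0)=0$, and for almost every $s\in(0,R)$:
\begin{description}
\item[(a)] $J\geq(1+\delta(v))\,s^N|v'|$ if $v'\neq0$;
\item[(b)] $J'\leq\mu s^Nv$;
\item[(c)] $J'\leq K\mu s^Nv+\gamma s^{N-1}v'$.
\end{description}
\end{lemma}
\begin{proof}
Recall that $D^2u=0$ almost everywhere on each level set of $u$. Hence the function
$I(t)=-\int_{\{u>t\}}\Delta u\,dx$ is continuous on $[0,M]$, and $I(M)=0$. By Sard's theorem
the regular values of $u$ form an open subset of $(0,M)$ of full measure. For a regular value
$t$ we have $I(t)=\int_{\{u=t\}}|\nabla u|\,dS$. Thus $J\geq0$ and $J(0)=0$.

Near a regular value $t$, the function $r$ is $C^1$, with
$\sigma r^N|r'|=\int_{\{u=t\}}|\nabla u|^{-1}dS$, and $v$ is its inverse. The Cauchy--Schwarz
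inequality gives
\[
P(\{u>t\})^2\leq I(t)\,\sigma\,r(t)^N|r'(t)|,
\]
which is (a) at $s=r(t)$. By \eqref{eq:cv}, almost every $s$ with $v'(s)\neq0$ is of this
form.

Let $0\leq s_1<s_2\leq R$ and $D=\{v(s_2)<u<v(s_1)\}$. Then
$\sigma(J(s_2)-J(s_1))=-\int_D\Delta u\,dx$. By equimeasurability,
\[
|D|\leq\omega(s_2^n-s_1^n),\qquad\int_Du\,dx\leq\sigma\int_{s_1}^{s_2}s^Nv\,ds.
\]
The first bound shows that $J$ is Lipschitz. By \eqref{eq:F},
\begin{equation}\label{eq:two}
-\Delta u\leq\mu u,\qquad-\Delta u\leq K\mu u-(K-1)\tr(D^2u)^-.
\end{equation}
Integrating the first inequality over $D$, we obtain (b).

On a regular level set, let $\Pi$ be the orthogonal projection onto the tangent space. The
mean curvature of $\partial\{u>t\}$ satisfies $|\nabla u|H=-\tr(\Pi D^2u)$. Therefore
$|\nabla u|H^+\leq\tr(D^2u)^-$. The coarea formula, Lemma \ref{lem:mink} and \eqref{eq:cv}
give
\[
\int_D\tr(D^2u)^-dx\geq\int_{v(s_2)}^{v(s_1)}\int_{\{u=t\}}H^+\,dS\,dt
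\geq N\sigma\int_{s_1}^{s_2}s^{N-1}|v'|\,ds.
\]
Since $v'\leq0$, integrating the second inequality of \eqref{eq:two} over $D$ proves (c).
\end{proof}

Apart from the factor $1+\delta$, these inequalities are linear in $(v,J)$. So we can test
them against $w$.

\begin{proposition}\label{prop:main}
Assume \emph{(H)}. Let $u\in\mathcal{S}(\mu)$ and $|\{u>0\}|\leq|B_R|$. Then
\begin{equation}\label{eq:main}
(\mu-1)\int_0^Rks^Nwv\,ds\geq\int_0^M\delta(t)\,r(t)^N|w'(r(t))|\,dt.
\end{equation}
In particular, $\mu\geq1$.
\end{proposition}
\begin{proof}
Denote the right-hand side of \eqref{eq:main} by $\mathcal{R}$. We have $J(0)=0$ and $w(R)=0$,
and $w'\leq0$ by Lemma \ref{lem:w}. So Lemma \ref{lem:flux} (a) and \eqref{eq:cv} give
\[
\int_0^RJ'w\,ds=\int_0^RJ|w'|\,ds\geq\int_0^Rs^Nv'w'\,ds+\mathcal{R}.
\]
Using (b) on $(0,r_n)$ and (c) on $(r_n,R)$, we also get
\[
\int_0^RJ'w\,ds\leq\mu\int_0^Rks^Nwv\,ds+\gamma\int_{r_n}^Rs^{N-1}v'w\,ds.
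\]
By the definition of $w$, we have
$s^Nw'-\gamma s^{N-1}w\mathbf{1}_{\{s>r_n\}}=s^Na\varphi_0'$. Consequently,
\[
\mathcal{R}+\int_0^Rv'\,s^Na\varphi_0'\,ds\leq\mu\int_0^Rks^Nwv\,ds.
\]
The function $s^Na\varphi_0'$ is Lipschitz and vanishes at $0$, and $v(R)=0$. Integrating by
parts and using Lemma \ref{lem:w}, we see that the integral on the left equals
$\int_0^Rks^Nwv\,ds$, which is positive. The proposition follows.
\end{proof}

\begin{theorem}\label{thm:FK}
Assume \emph{(H)}. Let $\Omega\subset\mathbb{R}^n$ be a bounded domain and let $B$ be a ball
with $|B|=|\Omega|$. Then
\[
\lambda(\Omega)\geq\lambda(B).
\]
Equivalently, $\Lambda_n(K)=\omega^{2/n}R^2$. If $\partial\Omega$ is smooth, equality holds
only when $\Omega$ is a ball.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:approx} (ii) and scaling, we may assume that $\partial\Omega$ is smooth and
$B=B_R$. Let $u$, $u_j$ and $\mu_j$ be as in Lemma \ref{lem:approx} (i). Proposition
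\ref{prop:main} gives $\mu_j\geq1$. Hence $\lambda(\Omega)\geq1=\lambda(B_R)$.

Suppose that $\lambda(\Omega)=1$. Then the left-hand side of \eqref{eq:main} for $u_j$ tends
to $0$. Write $r_j,\delta_j$ and $r,\delta$ for the functions attached to $u_j$ and $u$. For
all but countably many $t\in(0,\max u)$ we have $|\{u=t\}|=0$ and $r(t)\neq r_n$. For such
$t$, the sets $\{u_j>t\}$ converge in measure to $\{u>t\}$. Thus $r_j(t)\to r(t)\in(0,R)$,
and $\liminf_j\delta_j(t)\geq\delta(t)$ by the lower semicontinuity of the perimeter. Fatou's
lemma yields
\[
\int_0^{\max u}\delta(t)\,r(t)^N|w'(r(t))|\,dt=0.
\]
Since $w'<0$, almost every set $\{u>t\}$ is a ball up to a null set. Letting $t\downarrow0$,
we find that the same is true of $\Omega$. As $\partial\Omega$ is smooth, $\Omega$ is a ball.
\end{proof}

Together with Theorem \ref{thm:eig} (ii), this gives the exact volume threshold for the
maximum principle.

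\begin{corollary}
Assume \emph{(H)} and let $\mu>0$. Let $\Omega$ be a bounded smooth domain with
$|\Omega|<\omega R^n\mu^{-n/2}$. If $u\in C(\overline\Omega)$ satisfies $F(D^2u)+\mu u\geq0$ in
$\Omega$ and $u\leq0$ on $\partial\Omega$, then $u\leq0$. This fails for the ball of volume
$\omega R^n\mu^{-n/2}$.
\end{corollary}

\begin{example}{\upshape
For $n=2$, $\psi$ is the Bessel function $J_0$. So $r_2=1.8411\ldots$ is the first zero of
$J_1'$, and $K_2=4.389\ldots$. For $n=3$ we have $\psi(r)=r^{-1}\sin r$, $r_3=2.0815\ldots$
and $K_3=2.083\ldots$. In every dimension, $K_n\geq n/(n-1)$ by Lemma \ref{lem:rad} (iv).
}\end{example}

\section{Spherical shells}

In this section $K\geq1$ is arbitrary. We write $c_n$ and $C_n$ for positive constants which
depend only on $n$ and may change from one occurrence to the next. By Lemma \ref{lem:rad},
every ball $B$ satisfies
\begin{equation}\label{eq:ball}
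\tfrac14N^2K\leq\omega^{-2/n}\lambda(B)|B|^{2/n}=R^2\leq(N\sqrt K+\pi)^2.
\end{equation}
We compare the ball with the shells
\[
A_c:=\{x\in\mathbb{R}^n:\ c-\pi/2<|x|<R_c\},\qquad c>\pi/2.
\]

\begin{lemma}\label{lem:shell}
For each $c>\pi/2$ we have $\lambda(A_c)\leq1$.
\end{lemma}
\begin{proof}
Extend $\varphi_c$ to $[c-\pi/2,c]$ by $\cos(c-r)$. The extension is $C^2$, because
$\varphi_c''(c)=-1$. The function $u(x)=\varphi_c(|x|)$ is positive in $A_c$ and vanishes on
$\partial A_c$. For $|x|\geq c$ it satisfies $F(D^2u)+u=0$. For $|x|<c$ we have
$\varphi_c''=-\varphi_c$ and $\varphi_c'\geq0$, so $F(D^2u)+u=N\varphi_c'/(K|x|)\geq0$. Now
apply Theorem \ref{thm:eig} (ii).
\end{proof}

For $c=2N\sqrt K$, the shell has bounded thickness and area of order $K^{(n-1)/2}$. The next
two lemmas show that neither the thickness nor the area can be reduced in order.

\begin{lemma}\label{lem:dens}
Let $u\in\mathcal{S}(1)$ and $u(x_0)>0$. Suppose that $u(x)\leq u(x_0)e^{\sqrt K|x-x_0|}$ for
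all $x$. Then
\[
|\{u>0\}\cap B_2(x_0)|\geq c_n.
\]
\end{lemma}
\begin{proof}
We may assume that $x_0=0$ and $u(0)=1$. Let $Q$ be the open cube with centre $0$ and side
$\ell=1/(2\sqrt n)$, so that $Q\subset B_{1/4}$. Put $b(z)=-\log(1-|z|^2)$ for $|z|<1$, and
\[
m(y)=\log\max_{x}\big\{u(x)(1-|x-y|^2)^+\big\},\qquad y\in Q.
\]
Then $\log\frac{15}{16}\leq m\leq\frac54\sqrt K$. Hence $m$ is Lipschitz, and its oscillation
is at most $2\sqrt K$. Let $y$ be a point of differentiability of $m$, and let $x$ be a
maximizer for $y$. Then $x\in\{u>0\}\cap B_2$, and
\begin{equation}\label{eq:touch}
\nabla m(y)=\nabla b(x-y)=\nabla\log u(x),\qquad D^2\log u(x)\leq D^2b(x-y).
\end{equation}

We claim that $|\nabla m|\leq L:=16n^2\sqrt K$ on at least half of $Q$. For each of the $2n$
vectors $e=\pm e_i$, let $Q_e$ be the set of points of differentiability at which
$|\nabla m|>L$ and $\partial_em\geq|\nabla m|/\sqrt n$. Let $y\in Q_e$. Since
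$\nabla b(z)=2z/(1-|z|^2)$, we have $|x-y|>1/2$, and so $(x-y)\cdot e>\ell$. Thus
$|x-y-te|<|x-y|$ for $0<t\leq\ell$, and $m(y+te)>m(y)$ whenever $t>0$ and $y+te\in Q$. It
follows that $m$ is injective on the intersection of $Q_e$ with any line parallel to $e$. By
the area formula, this intersection has length at most $2\sqrt{nK}/L$. Therefore
\[
\sum_e|Q_e|\leq2n\,\ell^{n-1}\frac{2\sqrt{nK}}{L}=\frac{\ell^n}{2},
\]
which proves the claim.

Now suppose that $p=\nabla m(y)$ satisfies $|p|\leq L$, and set $d=1-|x-y|^2$. Then
$2\leq2/d\leq2+|p|$, and
\[
W:=D^2b(x-y)=\frac2dI+p\otimes p.
\]
By \eqref{eq:touch}, the matrix $X=D^2u(x)/u(x)=D^2\log u(x)+p\otimes p$ satisfies
$X\leq W+p\otimes p$. Hence $\tr X^+\leq C_nK$. Since $F(X)\geq-1$, we get
$\tr X^-\leq1+K^{-1}\tr X^+\leq C_n$. Consequently,
\begin{equation}\label{eq: jac}
0\leq W-D^2\log u(x)=W+p\otimes p-X\leq2W+C_nI\leq C_nW.
\end{equation}
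The map $\nabla b$ is a diffeomorphism of $B_1$ onto $\mathbb{R}^n$. So
$T=\mathrm{id}-(\nabla b)^{-1}\circ\nabla\log u$ is smooth on $\{u>0\}$. We have $T(x)=y$ and
$DT(x)=W^{-1}(W-D^2\log u(x))$, and \eqref{eq: jac} gives $|\det DT(x)|\leq C_n$. Thus the
image under $T$ of the set $\{u>0,\ |\det DT|\leq C_n\}\cap B_2$ has measure at least
$\ell^n/2$. The area formula completes the proof.
\end{proof}

\begin{lemma}\label{lem:vol}
Every $u\in\mathcal{S}(1)$ satisfies $|\{u>0\}|\geq c_nK^{(n-1)/2}$.
\end{lemma}
\begin{proof}
Put $U=\{u>0\}$ and $V=-\log u$ on $U$. Let $\Gamma$ be the set of all $x\in U$ such that
$|\nabla V(x)|\leq\sqrt K$ and
\begin{equation}\label{eq:supp}
V(x')\geq V(x)+\nabla V(x)\cdot(x'-x)\quad\text{for all }x'\in U.
\end{equation}
If $|q|\leq\sqrt K$, a maximum point of $u(x)e^{q\cdot x}$ belongs to $\Gamma$, and $\nabla V=q$
there. Moreover, $D^2V\geq0$ on $\Gamma$. The area formula gives
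\begin{equation}\label{eq:abp}
\omega K^{n/2}\leq\int_\Gamma\det D^2V\,dx.
\end{equation}

Fix $x\in\Gamma$. Write $Y=D^2V(x)$ and $q=\nabla V(x)=|q|\nu$ with $|\nu|=1$. Then
$D^2u(x)/u(x)=q\otimes q-Y$. Choosing $A=I-(1-K^{-1})\nu\otimes\nu$ in the definition of $F$,
we obtain
\[
\tr(AY)\leq1+K^{-1}|q|^2\leq2.
\]
So the trace of $Y$ on $\nu^\perp$ is at most $2$. By Hadamard's inequality and the
inequality of arithmetic and geometric means,
\[
\det Y\leq(2/N)^N\,\nu\cdot Y\nu\leq2\tr Y.
\]

By \eqref{eq:supp}, the function $\partial_iV$ is nondecreasing on the intersection of
$\Gamma$ with any line parallel to $e_i$. It takes values in $[-\sqrt K,\sqrt K]$, and all but
countably many values are taken at most once. Hence the integral of $\partial_{ii}V$ over this
intersection is at most $2\sqrt K$. For each unit cube $Q$ of the integer lattice, Fubini's
theorem then gives
\[
\int_{\Gamma\cap Q}\det D^2V\,dx\leq2\int_{\Gamma\cap Q}\Delta V\,dx\leq4n\sqrt K.
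\]
In view of \eqref{eq:abp}, at least $\omega K^{(n-1)/2}/(4n)$ of these cubes meet $\Gamma$.
Choose a point $x_Q\in\Gamma$ in each of them. By \eqref{eq:supp}, Lemma \ref{lem:dens}
applies at $x_Q$. No point belongs to more than $6^n$ of the balls $B_2(x_Q)$, and the result
follows by summation.
\end{proof}

\begin{theorem}\label{thm:order}
For all $n\geq2$ and $K\geq1$,
\[
c_nK^{1-1/n}\leq\Lambda_n(K)\leq C_nK^{1-1/n}.
\]
The upper bound is satisfied by a spherical shell.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:vol} and scaling, every $u\in\mathcal{S}(\mu)$ satisfies
$\mu|\{u>0\}|^{2/n}\geq c_nK^{1-1/n}$. The lower bound follows from Lemma \ref{lem:approx}.
For the upper bound take $c=2N\sqrt K$. Lemma \ref{lem:rad} (i) gives $R_c\leq c+\pi$, so
\[
|A_c|\leq\tfrac32\pi\sigma(c+\pi)^N\leq C_nK^{(n-1)/2}.
\]
It remains to apply Lemma \ref{lem:shell}.
\end{proof}

Comparing with \eqref{eq:ball}, we obtain the following.

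\begin{corollary}
For every ball $B\subset\mathbb{R}^n$,
\[
c_nK^{1/n}\leq\frac{\lambda(B)|B|^{2/n}}{\Lambda_n(K)}\leq C_nK^{1/n}.
\]
In particular, in each dimension the Faber--Krahn inequality fails for all large $K$.
\end{corollary}

\begin{example}{\upshape
Let $n=2$, $K\geq1600$ and $c=\sqrt K$. By Lemma \ref{lem:rad},
\[
|A_c|\leq\pi\big((c+\pi)^2-(c-\tfrac\pi2)^2\big)=\pi\big(3\pi\sqrt K+\tfrac34\pi^2\big)
<\tfrac14\pi K\leq|B_R|,
\]
while $\lambda(A_c)\leq\lambda(B_R)$. We have not tried to optimize the number $1600$.
}\end{example}

We now show that the range of $K$ in Theorem \ref{thm:FK} has to shrink as the dimension
grows.

\begin{theorem}\label{thm:dim}
For each $K>1$ there exists $n_0$ with the following property. If $n\geq n_0$, some spherical
shell in $\mathbb{R}^n$ has a smaller principal eigenvalue than the ball of the same volume.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:shell}, it suffices to find $c>\pi/2$ with $|A_c|<|B_R|$. Choose
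$\eta\in(0,\pi/4)$ such that $\kappa:=K\cos2\eta>1$, and set
\[
L=\sqrt K\tan\eta,\qquad\tau=\frac{L}{1+L^2}\leq\frac12,\qquad
C=\Big(\frac2\tau\Big)^{\kappa}\Big(\frac{2\sqrt K}{\tau}\Big)^{K}.
\]
Since $\kappa>1$, we can fix $s\in(0,\tau/2)$ such that
\begin{equation}\label{eq:s}
2\sqrt K\,Cs^\kappa\leq s/4.
\end{equation}
These numbers depend only on $K$. Let $N\geq2/s^2$ and $c=sN$. Then $c>\max\{\pi,\sqrt N\}$.
Comparison in \eqref{eq:ric} gives $\rho_c\leq\rho_0$ on $[c,R)$. With Lemma \ref{lem:rad},
this shows that
\[
\tau N<\tfrac12N\sqrt K\leq R\leq R_c\leq2N\sqrt K.
\]
If $\rho_0(r)=L$ and $r\leq\tau N$, then $\rho_0'(r)\leq L^2+g(-L^2)<0$. Hence $\rho_0<L$ on
$[0,\tau N]$.

Consider $z=\rho_c-r/N$, which equals $-s$ at $r=c$. If $r\in[c,2c]$ and $z\leq0$, then
$r\leq N/2$, and the coefficient of $z$ in \eqref{eq:z} is negative. In that case
$z'\geq s^2-1/N\geq s^2/2$. Since $2/s\leq c$, the function $z$ vanishes somewhere in
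$[c,2c]$. By Lemma \ref{lem:rad} (iii), we have $\rho_c\geq r/N$ for $r\geq2c$, and so also
$\rho_0\geq r/N$. Therefore, for $r\geq2c$, both angles
\[
\theta_0=\arctan(\rho_0/\sqrt K),\qquad\theta_c=\arctan(\rho_c/\sqrt K)
\]
satisfy
\[
\theta'=\sqrt K-\frac{KN}{2r}\sin2\theta,
\]
until they reach $\pi/2$ at $R$ and $R_c$ respectively.

Let $D=\theta_0-\theta_c\geq0$. On $[2c,\tau N]$ both angles lie in $[0,\eta]$, so
$D'\leq-\kappa ND/r$. On $[\tau N,R]$ we have $D'\leq KND/r$. Since $D(2c)\leq1$, we get
\[
D(R)\leq\Big(\frac{2s}{\tau}\Big)^{\kappa N}\Big(\frac{2\sqrt K}{\tau}\Big)^{KN}
=(Cs^\kappa)^N\leq\frac14.
\]
On $[R,R_c]$ the function $\zeta=\pi/2-\theta_c$ satisfies $\zeta(R)=D(R)$ and
$\zeta'\leq-\sqrt K(1-2\zeta)$. Thus $\zeta'\leq-1/2$, and $R_c-R\leq2D(R)$. By
\eqref{eq:s},
\[
R_c^n-R^n\leq2n(2N\sqrt K)^N(Cs^\kappa)^N\leq2n(c/4)^N.
\]
On the other hand, $(c-\pi/2)^n\geq(c/2)^N$. Hence $R_c^n-(c-\pi/2)^n<R^n$ as soon as
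$2^N>2n$, and then $|A_c|<|B_R|$.
\end{proof}

\begin{remark}{\upshape
The number $K_n$ is exactly the largest ratio for which the weight $w$ is nonincreasing,
because $w'(r_n+)$ has the sign of $K-K_n$. We do not claim that the ball ceases to be optimal
at $K_n$. The exact transition is not determined here, and we do not know whether a shell is an
exact minimizer for large $K$.
}\end{remark}

\begin{remark}{\upshape
The proofs use the fact that a subsolution of $F$ is a subsolution of every linear operator in
the ellipticity class. They do not apply to the positive eigenfunction of $\mathcal{M}^+$, for
which the inequalities in \eqref{eq:two} are not available.
}\end{remark}

\end{document}
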